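# A short proof of the classification of self-shrinkers in $\mathbb R^4$ with constant norm of the second fundamental form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan–Zhao and Fu–Yang recently proved that a complete self-shrinker in $\mathbb R^4$ whose second fundamental form has constant norm is a hyperplane, a round sphere or a round cylinder. Both proofs rest on a long algebraic analysis of the second derivative of the second fundamental form. We replace that analysis by the expansion of one explicit square. The result is a short, self-contained proof that can be checked by hand.

## 1. Introduction

An immersed hypersurface $X:M^n\to\mathbb R^{n+1}$ with unit normal $\nu$, second fundamental form $h$ and mean curvature $H=\operatorname{tr}h$ is a *self-shrinker* if $H=-\langle X,\nu\rangle$. Write $g$ for the induced metric and $S=|h|^2$.

**Theorem** (Guan–Zhao [8], Fu–Yang [7]). *Let $X:M^3\to\mathbb R^4$ be a smooth, complete, connected self-shrinker without boundary. If $S$ is constant, then $S\in\{0,1\}$. Up to an orthogonal transformation, $X(M)$ is a hyperplane through the origin or $\mathbb S^k(\sqrt k)\times\mathbb R^{3-k}$ with $1\le k\le3$. In each case $X$ is a Riemannian covering onto its image.*

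**Previous work.** Cheng and Wei conjectured the analogous classification in every dimension. For $n=2$ it was proved by Ding–Xin [6] under polynomial volume growth, and by Cheng–Ogata [4] in general. For $n=3$, Cheng–Li–Wei proved it when $\operatorname{tr}h^4$ or $\operatorname{tr}h^3$ is also constant [2, 3]. The recent preprint [1] treats all dimensions when $S\le 8/5$.

We know of two proofs of the Theorem, [8] and [7], and they follow the same plan. Assuming $S>1$, they derive two Bochner identities, show that $X$ is bounded, and pass to a limit at which $|X|$ is maximal. The main difficulty is then to show that the limiting values of $h,\nabla h,\nabla^2h$ cannot exist.

- Guan and Zhao symmetrize $\nabla^2h$, compute correction terms involving traces up to $\operatorname{tr}h^6$, and apply the trace decomposition of quartic tensors. They minimize a quadratic function of the Gram matrix of $\nabla h$, reduce the minimum to a polynomial in three variables, and determine its sign.
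- Fu and Yang solve the trace equations for $\nabla^2h$ and minimize over the four free components. They treat distinct and repeated principal curvatures separately, and verify eight coefficient inequalities by exact rational arithmetic.

**What is new.** Our contribution is a much shorter proof of this algebraic step. Normalize the limit so that $|h|=1$. Let $P$ and $Q$ be the symmetrizations of $\sum_m\nabla_mh\otimes\nabla_mh$ and of $h\otimes(g-h)$. In Section 4 we show that $S>1$ would force
$$
\Big|\,\nabla^2h-\tfrac94P+3|\nabla h|^2\,Q\,\Big|^2<0 .
$$
Each of the six terms of this square is bounded in a few lines, and the conclusion comes down to $90\varepsilon^3-31\varepsilon+11>0$ for $\varepsilon=1/S$. No decomposition of $\nabla^2h$, minimization, case distinction or machine computation is needed.

The reduction in Sections 2 and 3 is due to [7, 8]. We prove it in full, obtaining both Bochner identities from one computation. The tensor $P$, the formula for its norm, and the comparison with the symmetrization of $g\otimes g$ also appear in [8]. Bounding $|\nabla^2h|^2$ from below by such squares is a method from the work on Chern's problem [10, 11], used for self-shrinkers in [5].

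Apart from textbook Riemannian geometry, we use only the following result.

**Omori's principle** [9]. *Let $M$ be complete and connected, with sectional curvature bounded below, and let $u$ be a smooth function that is bounded above. Then there are points $p_m$ with $|\nabla u|(p_m)\le 1/m$ and $\nabla^2u(p_m)\le g/m$.*

## 2. Two Bochner identities

Assume the hypotheses of the Theorem. Passing to a double cover if necessary, which changes neither the hypotheses nor the image, we may assume that $\nu$ is globally defined. Our sign convention is $d\nu=-dX\circ h$.

We use orthonormal frames and identify symmetric 2-tensors with matrices. Appended indices denote successive covariant derivatives. Put
$$
q=h^2,\qquad f_3=\operatorname{tr}h^3,\qquad T_{ijk}=h_{ijk},\qquad V_{ijkl}=h_{ijkl},\qquad N=|T|^2 .
$$
By the Codazzi equation, $T$ is symmetric and $V$ is symmetric in its first three indices. Let $T_k$ be the matrix $(T_{ijk})_{i,j}$, and define the symmetric tensor
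$$
P_{ijkl}=\frac13\sum_m\big(T_{ijm}T_{klm}+T_{ikm}T_{jlm}+T_{jkm}T_{ilm}\big).
$$

After differentiating, we evaluate in a frame with $h_{ij}=\lambda_i\delta_{ij}$ at the point considered. For an expression $\phi$ depending on $i,j,k$, write
$$
[\phi]=\sum_{i,j,k}\phi\;T_{ijk}^2 .
$$
Thus $[1]=N$, and the indices inside a bracket may be permuted.

Let $v=\nabla(|X|^2/2)$ be the tangential part of $X$, so that $X=v-H\nu$. Differentiation gives
$$
\nabla v=g-Hh,\qquad \nabla H=hv,\qquad \nabla^2H=\nabla_vh+h-Hq. \tag{1}
$$
The Ricci identity and the Gauss equation $R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}$ give
$$
h_{ijkl}-h_{ijlk}=q_{jk}h_{il}+q_{ik}h_{jl}-q_{il}h_{jk}-q_{jl}h_{ik}. \tag{2}
$$
Since $h_{ijll}-h_{llij}=h_{iljl}-h_{illj}$, it follows that for each $l$
$$
h_{ijll}-h_{llij}=q_{ij}h_{ll}-q_{ll}h_{ij}+(q_{jl}h_{il}-q_{il}h_{jl}). \tag{3}
$$
Differentiating the constant $S$ once and twice gives
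$$
\langle h,T_k\rangle=0,\qquad \sum_i\lambda_iV_{iikk}=-|T_k|^2. \tag{4}
$$
Summing (3) over $l$ and using (1), we get $\Delta h=\nabla_vh+(1-S)h$. Pairing this with $h$ and using (4) yields
$$
N=S(S-1). \tag{5}
$$
In particular $N$ is constant.

**Lemma 1.** *At every point,*
$$
|V|^2=[\,S-2+3\lambda_i^2-6\lambda_i\lambda_j\,], \tag{6}
$$
$$
3\langle V,P\rangle=\sum_{i,j,k,l}\lambda_lV_{ijkl}^2+[\,3S\lambda_i-3\lambda_i^3+6\lambda_i^2\lambda_j-f_3\,]. \tag{7}
$$

Identity (6) is well known; see [5, 6]. Identity (7) is from [7, 8].

*Proof.* Let $a$ be either $g$ or $h$, with diagonal entries $a_l$, and put $D=\sum_k\langle q,T_k\rangle\langle a,T_k\rangle$. Unmarked sums run over all indices. We pass from $h_{ijkll}$ to $h_{llijk}$ in three steps, using $q_{ijk}=(\lambda_i+\lambda_j)T_{ijk}$ and $\langle h,T_k\rangle=0$.

First, the derivative of (2) gives
$$
\begin{aligned}
\sum a_lT_{ijk}(h_{ijkll}-h_{ijlkl})
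&=2\sum a_lT_{ijk}\nabla_l(q_{jk}h_{il}-q_{il}h_{jk})\\
&=[\,4a_i\lambda_i\lambda_j-2a_i\lambda_i^2\,]+2D.
\end{aligned}
$$
Second, the Ricci identity for $T$ gives
$$
\begin{aligned}
\sum a_lT_{ijk}(h_{ijlkl}-h_{ijllk})
&=\sum a_lT_{ijk}(2T_{mjl}R_{mikl}+T_{ijm}R_{mlkl})\\
&=[\,2a_i\lambda_i\lambda_j+\langle a,h\rangle\lambda_i-a_i\lambda_i^2\,].
\end{aligned}
$$
Third, differentiate (3). The term in parentheses there is skew in $i,j$ and drops out, so
$$
\begin{aligned}
\sum a_lT_{ijk}(h_{ijllk}-h_{llijk})
&=\sum a_lT_{ijk}\nabla_k(q_{ij}h_{ll}-q_{ll}h_{ij})\\
&=[\,2\langle a,h\rangle\lambda_i-\langle a,q\rangle\,]+D.
\end{aligned}
$$
Since $N$ is constant, $\sum a_lT_{ijk}h_{ijkll}=-\sum a_lV_{ijkl}^2$. Adding the three steps therefore gives
$$
\sum a_lV_{ijkl}^2+\sum a_lT_{ijk}h_{llijk}
+[\,6a_i\lambda_i\lambda_j-3a_i\lambda_i^2+3\langle a,h\rangle\lambda_i-\langle a,q\rangle\,]+3D=0. \tag{8}
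$$

Take $a=h$, so that $D=0$. Differentiating $S$ three times and contracting with $T$ gives
$$
\sum\lambda_lT_{ijk}h_{llijk}=-3\sum V_{lmij}T_{lmk}T_{ijk}=-3\langle V,P\rangle .
$$
Thus (8) becomes (7).

Take $a=g$, so that $D=\sum_k\langle q,T_k\rangle H_k$. By (1),
$$
\sum_lh_{llijk}=H_{ijk}=\sum_lV_{ijlk}v_l+\big(2-H(\lambda_i+\lambda_j+\lambda_k)\big)T_{ijk}-H_kq_{ij}.
$$
From (2), $\nabla_vN=0$ and $hv=\nabla H$, we get $\sum T_{ijk}V_{ijlk}v_l=-2D$. Hence $\sum T_{ijk}H_{ijk}=[\,2-3H\lambda_i\,]-3D$, and (8) becomes (6). ∎

## 3. The limit at the farthest point

In this section and the next, suppose that $S>1$, so that $N>0$.

By (5) and (6), the tensors $h,T,V$ are bounded. Along any sequence of points and orthonormal frames, their components therefore converge on a subsequence. Identities (4)–(7) are polynomial tensor identities written in a principal frame; for example, $[\lambda_i^r\lambda_j^s]=\sum_k\operatorname{tr}(h^rT_kh^sT_k)$. So they hold for every such limit.

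**Lemma 2** ([7, 8]). *The function $|X|$ is bounded.*

*Proof.* Otherwise choose points $o_m$ with $|X(o_m)|\ge m^2$. Since $H$ is bounded and $M$ is complete, the function $H+\frac1m\operatorname{dist}(o_m,\cdot)$ attains its minimum at some $p_m$. Minimality and the triangle inequality give
$$
|\nabla H|(p_m)\le 1/m,\qquad \operatorname{dist}(o_m,p_m)\le 2m\sup|H| .
$$
Hence $|v|^2=|X|^2-H^2\to\infty$ along $p_m$.

Choose frames at $p_m$ with $e_3=v/|v|$ and pass to a limit. By (1), both $hv$ and $\nabla_vh$ are bounded, so the limit has $he_3=0$ and $T_3=0$. It also has $\operatorname{tr}T_k=\lim H_k=0$. Thus $h$ and $T$ are tensors on the plane $e_3^\perp$, where
$$
T_1=\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix},\qquad
T_2=\begin{pmatrix}\beta&-\alpha\\ -\alpha&-\beta\end{pmatrix}.
$$
As $N>0$, these two matrices span the trace-free symmetric $2\times2$ matrices. By (4), $h$ is orthogonal to both, so $h=\operatorname{diag}(\lambda,\lambda,0)$ with $2\lambda^2=S$. Then (6) gives $|V|^2=(S-2-3\lambda^2)N<0$, which is absurd. ∎

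The sectional curvature is bounded by the Gauss equation, so Omori's principle applies to $|X|^2/2$. By (1), it gives points at which $v\to0$ and $Hh\ge(1-\frac1m)g$.

Pass to a limit in principal frames. The limit satisfies $H\lambda_i\ge1$ for all $i$. Reversing $\nu$ if necessary, we may assume that all $\lambda_i>0$. Since $v\to0$, (1) also gives
$$
\operatorname{tr}T_k=0,\qquad \sum_iV_{iikk}=\lambda_k-H\lambda_k^2 .
$$

Now put $\varepsilon=1/S\in(0,1)$ and replace the limit $(h,T,V)$ by $(S^{-1/2}h,\;S^{-1}T,\;S^{-3/2}V)$. Through the end of Section 4, the symbols $\lambda_i,H,f_3,N,P$ and $[\,\cdot\,]$ refer to these rescaled tensors on $\mathbb R^3$. Inside brackets we write $x=\lambda_i$ and $y=\lambda_j$. The facts obtained so far become
$$
\sum_i\lambda_i^2=1,\qquad \lambda_i>0,\qquad H\lambda_i\ge\varepsilon,\qquad N=[1]=1-\varepsilon, \tag{A}
$$
$$
\operatorname{tr}T_k=\langle h,T_k\rangle=0, \tag{B}
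$$
$$
\sum_iV_{iikk}=\varepsilon\lambda_k-H\lambda_k^2,\qquad \sum_i\lambda_iV_{iikk}=-|T_k|^2, \tag{C}
$$
$$
|V|^2=[\,1-2\varepsilon+3x^2-6xy\,], \tag{D}
$$
$$
3\langle V,P\rangle=\sum\lambda_lV_{ijkl}^2+[\,3x-3x^3+6x^2y-f_3\,]. \tag{E}
$$

## 4. One square

**Proposition 3.** *Relations* (A)–(E) *cannot hold with $0<\varepsilon<1$.*

*Proof.* By (A) and the Cauchy–Schwarz inequality,
$$
1\le H\le2,\qquad \varepsilon/2\le\lambda_i\le1,\qquad f_3\le1\le Hf_3 .
$$
Together with (C), this gives
$$
\tau:=-\sum_{i,k}\lambda_kV_{iikk}=Hf_3-\varepsilon\ \ge\ NHf_3\ \ge\ N. \tag{9}
$$

For diagonal matrices $a,b$, let $a\odot b$ be the average of $a\otimes b$ over all permutations of its four indices. If a 4-tensor $W$ is symmetric in its first three indices, then
$$
\langle W,a\odot b\rangle=\frac12\sum_{i,k}(a_ib_k+b_ia_k)W_{iikk}. \tag{10}
$$
Put $Q=h\odot(g-h)$. We know $|V|^2$ from (D), and we now bound the other five inner products among $V$, $P$ and $Q$.

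**The product $\langle V,P\rangle$.** Let $E=g\odot g$. For each fixed $l$,
$$
\sum_{i,j,k}V_{ijkl}E_{ijkl}=\sum_iV_{iill},\qquad \sum_{i,j,k}E_{ijkl}^2=\frac53 .
$$
The Cauchy–Schwarz inequality with the positive weights $\lambda_l$, followed by (9), gives
$$
\frac53H\sum\lambda_lV_{ijkl}^2\ \ge\ \tau^2\ \ge\ N^2Hf_3 .
$$
That is, $\sum\lambda_lV_{ijkl}^2\ge[\frac35Nf_3]$. Insert this in (E), and use $x^3\le x^2$, $f_3\le1$ and $\frac35N<1$:
$$
3\langle V,P\rangle\ \ge\ \big[\,3x(1-x)+6x^2y-1+\tfrac35N\,\big]. \tag{11}
$$

**The product $\langle V,Q\rangle$.** By (10), (C) and (9),
$$
\langle V,Q\rangle=\frac12\sum_{i,k}(\lambda_i+\lambda_k-2\lambda_i\lambda_k)V_{iikk}
=-\frac{N+\tau}2+[x]\ \le\ [\,x-1\,]. \tag{12}
$$

**The product $\langle P,Q\rangle$.** We have $3P_{iikk}=\sum_m(T_{iim}T_{kkm}+2T_{ikm}^2)$. By (10) and (B),
$$
\langle P,Q\rangle=\sum_{i,k}\lambda_i(1-\lambda_k)P_{iikk}=\tfrac23[\,x(1-y)\,]. \tag{13}
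$$

**The norm of $Q$.** Put $b_i=1-\lambda_i$, so that $6Q_{iikk}=\lambda_ib_k+\lambda_kb_i+4\delta_{ik}\lambda_ib_i$. We have $\sum b_i^2=4-2H$, $\sum\lambda_ib_i=H-1$ and $0\le4\lambda_ib_i\le1$. By (10),
$$
\begin{aligned}
6|Q|^2&=(4-2H)+(H-1)^2+4\sum_i(\lambda_ib_i)^2\\
&\le(4-2H)+(H-1)^2+(H-1)\\
&=2-(H-1)(2-H).
\end{aligned}
$$
Since $1\le H\le2$, it follows that
$$
|Q|^2\le\tfrac13. \tag{14}
$$

**The norm of $P$.** Let $G_{mp}=\langle T_m,T_p\rangle$. Then $\operatorname{tr}G=N$, and $G=\sum_mT_m^2$ by the symmetry of $T$. From the definition of $P$,
$$
3|P|^2=|G|^2+2\sum_{m,p}\operatorname{tr}(T_mT_pT_mT_p).
$$
A trace-free symmetric $3\times3$ matrix $A$ satisfies $\operatorname{tr}A^4=\frac12|A|^4$. By (B), this applies to $A=T_m+tT_p$. Comparing the coefficients of $t^2$ gives
$$
4\operatorname{tr}(T_m^2T_p^2)+2\operatorname{tr}(T_mT_pT_mT_p)=|T_m|^2|T_p|^2+2\langle T_m,T_p\rangle^2 .
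$$
Summing over $m,p$, we get $2\sum\operatorname{tr}(T_mT_pT_mT_p)=N^2-2|G|^2$. Since $|G|^2\ge N^2/3$,
$$
|P|^2=\tfrac13\big(N^2-|G|^2\big)\le\tfrac29N^2. \tag{15}
$$

**The square.** Expanding,
$$
\begin{aligned}
0\le\big|V-\tfrac94P+3NQ\big|^2
={}&|V|^2-\tfrac92\langle V,P\rangle+6N\langle V,Q\rangle\\
&-\tfrac{27}2N\langle P,Q\rangle+9N^2|Q|^2+\tfrac{81}{16}|P|^2 .
\end{aligned}
$$
Apply (D) and (11)–(15) to the six terms in order, and write $N^2=[N]$. This gives $0\le[\Phi]$, where
$$
\begin{aligned}
\Phi={}&(1-2\varepsilon+3x^2-6xy)-\tfrac32\Big(3x(1-x)+6x^2y-1+\tfrac35N\Big)\\
&+6N(x-1)-9Nx(1-y)+3N+\tfrac98N .
\end{aligned}
$$
Substituting $N=1-\varepsilon$ and regrouping,
$$
-\Phi=\frac{11-31\varepsilon}{40}+9\varepsilon xy+3x(1-x)\Big(\frac52-y-\varepsilon\Big)+3x^2(2y-\varepsilon).
$$
Since $\varepsilon/2\le x,y\le1$, the last two terms are nonnegative and $9\varepsilon xy\ge\frac94\varepsilon^3$. Hence
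$$
-40\,\Phi\ \ge\ 90\varepsilon^3-31\varepsilon+11\ >\ 0,
$$
because $90\varepsilon^3+5+5\ge3\sqrt[3]{2250}\,\varepsilon>39\varepsilon$ by the AM–GM inequality.

So $\Phi<0$ for every pair of indices $i,j$. Since $|T|^2=1-\varepsilon>0$, we get $[\Phi]<0$, a contradiction. ∎

## 5. Proof of the Theorem

Section 3 and Proposition 3 exclude $S>1$. By (5), it follows that $S\in\{0,1\}$ and $\nabla h=0$.

If $S=0$, then $\nu$ is constant and $\langle X,\nu\rangle=0$. So $X(M)$ lies in a hyperplane through the origin.

If $S=1$, then $H$ is constant, and (1) gives $hv=0$ and $h=Hh^2$. Thus $H\ne0$, every nonzero principal curvature equals $1/H$, and their number is $k=H^2\in\{1,2,3\}$. The distribution $\ker h$ is parallel, and $h(Y,Z)=0$ whenever $Z\in\ker h$. By the Gauss formula, $K=dX(\ker h)$ is therefore a fixed linear subspace of $\mathbb R^4$, of dimension $3-k$. In the decomposition $X=v-H\nu$ we have $v\in K$ and $\nu\perp K$. Hence
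$$
X(M)\subset\mathbb S^k(\sqrt k)\times K\subset K^\perp\oplus K .
$$

In both cases the original immersion, which has the same image as its lift to the double cover, is a local isometry from a complete manifold into a connected model hypersurface. Such a map is a surjective Riemannian covering. ∎
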